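\documentclass[12pt]{amsart}
\usepackage{latexsym,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\newcommand{\be}{\mathbf e}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\Ell}{\operatorname{Ell}}
\newcommand{\Tot}{\operatorname{Tot}}

\title[Elliptic genus of toric degenerations]{Mirror symmetry for the elliptic genus of toric degenerations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the orbifold elliptic genus of the general fibre of a toric degeneration of Calabi--Yau varieties with simple singularities from the associated integral affine manifold. We deduce that the two members of a Gross--Siebert mirror pair of any dimension $n$ have the same elliptic genus up to the sign $(-1)^n$. No embedding in a toric variety is assumed. For a smooth general fibre the method gives all Chern numbers.
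\end{abstract}

\maketitle

The elliptic genus of a Calabi--Yau manifold is a partition function of its sigma model. Mirror manifolds $X$ and $\check X$ of dimension $n$ are supposed to define equivalent sigma models, so one expects
$$\Ell(\check X)=(-1)^n\Ell(X).$$
In general this does not follow from the exchange of Hodge numbers: the $\chi_y$-genus determines the elliptic genus only for $n\le 11$ and $n=13$ \cite{BL1}. Borisov and Libgober \cite{BL1} proved the identity for Batyrev's pairs of hypersurfaces by means of the chiral de Rham complex, and Zhu \cite{Zh} proved its analogue for Berglund--H\"ubsch models. A related line of work equates the elliptic genus of a manifold with that of a Landau--Ginzburg orbifold. This was done for hypersurfaces by Gorbounov and Malikov \cite{GM} (see also \cite{MZ}), and for a class of complete intersections in products of projective spaces by Gorbounov and Ochanine \cite{GO}, who proposed the elliptic genus as a test of mirror constructions. All these arguments use an ambient toric variety or a single potential, and hence one lattice that governs the whole space.

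The construction of Gross and Siebert \cite{GS1,GS2,GS3} has no ambient space. It is an algebraic form of the Strominger--Yau--Zaslow duality of torus fibrations. A Calabi--Yau variety is built from an integral affine manifold $B$ with singularities, and its mirror is built from the Legendre transform $\check B$. The Batyrev--Borisov complete intersections are a special case \cite{Gr}. The exchange of Hodge numbers was established in \cite{GS2} under an additional smoothness hypothesis and studied further in \cite{Ru}; for toric Landau--Ginzburg models see \cite{HL}. We know of no earlier result on the elliptic genus of a general Gross--Siebert pair. The difficulty is that the local lattices have monodromy, and that the elliptic genus, unlike the $\chi_y$-genus, is not additive over strata.

In this paper we prove the identity above for Gross--Siebert mirror pairs in all dimensions (theorem 5). The general fibres are orbifolds from dimension four on, and the genus is the orbifold elliptic genus. The proof rests on an explicit formula for $\Ell(X)$ in terms of $B$ (theorem 4). It is a localization formula for tori which act only near the strata of the central fibre. We show that this formula and its mirror both come from one symmetric expression in two sets of variables, by summing over one set or the other.

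Section 0 lists what we use from the work of Gross and Siebert. Sections 1--4 are combinatorial and end with the symmetry just mentioned (theorem 2). The theta functions of section 1 and their additivity go back to \cite{BL1,BL2}; they also occur as cocycles for $GL_n$ \cite{BCG}, and their self-duality is akin to that of a function in \cite{GKM}. The summation procedure of section 2 is modelled on the local Euler--Maclaurin formula of Berline and Vergne \cite{BV}. The geometry is in sections 5--7. Section 8 treats genera of finite level, Chern numbers, and the case of surfaces.

\addtocounter{section}{-1}

\section{Gross--Siebert Mirror Pairs}

Let $(B,\cP)$ be a compact connected integral tropical manifold of dimension $n$ without boundary, in the sense of \cite[\S1.1]{GS3}. Thus $B$ is glued from lattice polytopes, the cells of $\cP$, and no two faces of one cell are identified. There is an integral affine chart on the interior of each maximal cell and around each vertex.

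The letters $v$ and $\sigma$ will always denote vertices and maximal cells. We write $\Lambda$ for the lattice of tangent vectors in the chart at a vertex, and $\Lambda_\tau$ for the tangent lattice of a cell $\tau$. The lattices $\Lambda/\Lambda_\tau$ and $\Lambda_\tau^\perp$ do not depend on the vertex of $\tau$ used. For $\omega\subset\tau$, let $\tau/\omega\subset(\Lambda_\tau/\Lambda_\omega)_\R$ be the image of the tangent cone of $\tau$ along $\omega$. For fixed $\omega$ these cones form a complete fan $\Sigma_\omega$ in $\Lambda/\Lambda_\omega$.

An edge $e$ contained in a cell $\rho$ of codimension one determines a monodromy constant $\kappa_{e\rho}$. We assume that $(B,\cP)$ is \emph{positive} and \emph{simple} \cite[\S1.5]{GS1}. This has the following consequences for every cell $\tau$.

\smallskip
(S1) The pairs $e\subset\tau\subset\rho$ with $\kappa_{e\rho}\ne0$ have $\kappa_{e\rho}=1$. They form a set $\bigcup_{i\in I_\tau}\Omega_i\times R_i$, where the $\Omega_i$ are disjoint non-empty sets of edges and the $R_i$ are disjoint non-empty sets of cells of codimension one.

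\smallskip
(S2) For $i\in I_\tau$ there are points $\delta_i(v)\in\Lambda_\tau$ for $v\in\tau$, and $\check\delta_i(\sigma)\in\Lambda_\tau^\perp$ for $\sigma\supset\tau$, determined up to translation as follows.
\begin{itemize}
\item If $v,v'$ span an edge $e$, then $\delta_i(v')-\delta_i(v)$ is the primitive vector from $v$ towards $v'$ when $e\in\Omega_i$, and zero otherwise.
\item If $\sigma,\sigma'$ meet along $\rho$, then $\check\delta_i(\sigma')-\check\delta_i(\sigma)$ is the primitive normal to $\rho$ that is positive on $\sigma$ when $\rho\in R_i$, and zero otherwise.
\end{itemize}
Their convex hulls $\Delta_i$ and $\check\Delta_i$ are the monodromy polytopes. The normal fan of $\tau$ refines that of $\Delta_i$, with $v$ corresponding to $\delta_i(v)$. Likewise $\Sigma_\tau$ refines the inner normal fan of $\check\Delta_i$. The monodromy along a loop through $v,\sigma,v',\sigma',v$ is
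\begin{equation}\label{mon}
z\longmapsto z+\sum_{i\in I_\tau}\langle\check\delta_i(\sigma')-\check\delta_i(\sigma),z\rangle\,(\delta_i(v')-\delta_i(v)).
\end{equation}

(S3) The distinct vectors among the $(\delta_i(v),\be_i)\in\Lambda_\tau\oplus\Z^{I_\tau}$ are linearly independent, and the same holds for the $(\check\delta_i(\sigma),\be_i)$.

\smallskip
For $\omega\subset\tau$ we identify an element of $I_\omega$ with an element of $I_\tau$ if the two sets $\Omega\times R$ intersect. This gives a meaning to $I_\omega\cap I_\tau$, and $I_\omega\cap I_\tau\subset I_{\omega'}$ whenever $\omega\subset\omega'\subset\tau$. For a common index, the $\delta_i$ and $\check\delta_i$ of the two cells agree up to translation wherever both are defined. For $i\in I_\tau\setminus I_\omega$, the point $\delta_i(v)$ is the same for all $v\in\omega$. For $i\in I_\omega\setminus I_\tau$, the point $\check\delta_i(\sigma)$ is the same for all $\sigma\supset\tau$.

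We also assume that $(B,\cP)$ is polarized. It then has a discrete Legendre transform $(\check B,\check\cP)$, which is again positive, simple and polarized \cite[\S\S1.4--1.5]{GS1}. Its cells $\check\tau$ correspond to the cells $\tau$, with inclusions reversed. The tangent lattice of $\check\tau$ is $\Lambda_\tau^\perp$, the cone $\check\omega/\check\tau$ is dual to $\tau/\omega$, and $\delta_i$ and $\check\delta_i$ change places.

We write $U_K$ for the affine toric variety of a cone $K$.

\begin{defn}
A \emph{degeneration of type} $(B,\cP)$ is a scheme $\cX$, flat and proper over $\C[[t]]$, with the following properties.

{\rm (D1)} The central fibre is a union of toric varieties $X_v$, glued along toric strata $X_\tau$ with fans $\Sigma_\tau$. For each $i\in I_\tau$ there is a divisor $Z_i^\tau\subset X_\tau$ defined by a Laurent polynomial with Newton polytope $\check\Delta_i$. For $\omega\subset\tau$ and $i\in I_\omega\cap I_\tau$ we have $Z_i^\omega\cap X_\tau=Z_i^\tau$.

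{\rm (D2)} Let $x$ be a closed point in the open orbit of $X_\tau$, and let $J=\{i\in I_\tau\mid x\in Z_i^\tau\}$. Let $K\subset(\Lambda_\tau\oplus\Z\be_0\oplus\Z^J)_\R$ be the cone spanned by all $(v,\be_0)$ and $(\delta_i(v),\be_i)$ with $v\in\tau$, $i\in J$. Then $(\cX,x)$ is \'etale locally isomorphic over $\C[[t]]$ to the base change of $U_K\times\A^k$ at its origin, where $t$ is the monomial $\be_0^*$ and $k=n-\dim\tau-|J|$. The component $X_v$ corresponds to the ray $(v,\be_0)$. For $\omega\subset\tau$ and $i\in J\cap I_\omega$, the monomial $\be_i^*$ cuts out $Z_i^\omega$ on $X_\omega$.
\end{defn}

The smoothings constructed in \cite{GS3} are of this kind whenever they are algebraizable, as they are for trivial gluing data \cite{GHS}. Property (D1) describes the central fibre of \cite{GS1}. The charts (D2) are those of \cite[\S2.1]{GS2}, and the smoothings have these charts to every finite order by \cite[\S2.2]{GS2}. The isomorphisms of finite order between two local rings are torsors under algebraic groups, so they can be chosen compatibly. Artin approximation \cite{Ar} then gives an \'etale chart.

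By (S3), the geometric generic fibre of $\cX$ has abelian quotient singularities. We regard it as a smooth Deligne--Mumford stack $X$ with no stabilizers in codimension one, and call it the \emph{general fibre}. The general fibres $X$ and $\check X$ of degenerations of types $(B,\cP)$ and $(\check B,\check\cP)$ form a \emph{Gross--Siebert mirror pair}.

\begin{quote}
{\em In what follows, $q=e^\mu$ with $\operatorname{Re}\mu<0$, $L$ is the lattice $2\pi\ii\,\Z+\mu\,\Z$, and $y$ is a complex number not in $L$.}
\end{quote}

\section{Theta Functions of Cones}

Put
$$\theta(x)=(e^{x/2}-e^{-x/2})\prod_{k\ge1}\frac{(1-q^ke^x)(1-q^ke^{-x})}{(1-q^k)^2},\qquad F(x,w)=\frac{\theta(x+w)}{\theta(x)\theta(w)}.$$
The Kronecker function $F$ is symmetric, and $F(-x,-w)=-F(x,w)$. As a function of $x$ it has simple poles on $L$, with residue $1$ at $0$. It has period $2\pi\ii$, and $F(x+\mu,w)=e^{-w}F(x,w)$. Hence
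$$F_{\alpha,\beta}(x,w)=e^{\beta w}F(x+2\pi\ii\alpha+\mu\beta,\,w)$$
depends only on the classes of $\alpha,\beta$ in $\Q/\Z$.

Let $N$ be a lattice of rank $r$ with dual $M$. A \emph{marked cone} $\gamma$ consists of linearly independent generators $n_1,\dots,n_r\in N$, each declared \emph{horizontal} or \emph{vertical}. Let $x_1,\dots,x_r\in M_\Q$ be the dual basis and $G=N/\sum\Z n_a$. Let $G'\subset G$ consist of those $g$ with $x_a(g)\in\Z$ for all vertical $n_a$. For $z\in N_\C$ and $w\in M_\C$, define
$$\Psi_\gamma(z,w)=\frac1{|G|}\sum_{g,h\in G'}\ \prod_{n_a\ \rm hor.}F_{x_a(g),x_a(h)}\bigl(x_a(z),w(n_a)\bigr)\prod_{n_a\ \rm vert.}\frac1{x_a(z)}.$$
For $r=0$ this is $1$. A facet of $\gamma$ is a marked cone in the sublattice of $N$ lying in its span. By the residue of a function along a linear form $m$ we mean the restriction to $m=0$ of its product with $m$.

\begin{lemma}\label{res}
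Near $z=0$, the function $\Psi_\gamma$ has at most simple poles along the facets of $\gamma$, and no others. Its residue along the primitive inner normal $m$ of a facet $\gamma'$ is $\Psi_{\gamma'}$.
\end{lemma}

\begin{proof}
Let $n_a$ be the generator not in $\gamma'$, so that $m=kx_a$ with $k=m(n_a)$. The terms with a pole along $m$ are those with $x_a(g),x_a(h)\in\Z$. This means that $g$ and $h$ come from the group of $\gamma'$, which has order $|G|/k$. In these terms the $a$-th factor has residue $k$.
\end{proof}

If $C$ is a simplicial cone of dimension $r$, we write $\Theta_C$ for $\Psi$ formed with the primitive generators of $C$, all of them horizontal. All cones below are closed, rational and polyhedral.

\begin{theorem}\label{theta}
The function $\Theta_C$ extends to all cones $C\subset N_\R$ so that it is linear in the indicator function of $C$ and vanishes if $\dim C<r$. Moreover:
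\begin{enumerate}
\item $\Theta_C=0$ if $C$ contains a line.
\item $\Theta_C(z,w)=\Theta_{C^\vee}(w,z)$.
\item Let $C$ be strictly convex of dimension $r$. Near $(0,0)$, the poles of $\Theta_C$ are at most simple and lie along the forms $m(z)$ and $w(n)$, where $m$ is the primitive inner normal of a facet $C'$ and $n$ is the primitive generator of a ray. The residues are $\Theta_{C'}$ and $\Theta_{C/n}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $r$. Consider $D=\sum\varepsilon_j\Theta_{C_j}$ with $C_j$ simplicial, and fix a general $w$. For $n\in N$ we have
$$D(z+2\pi\ii n)=D(z),\qquad D(z+\mu n)=e^{-w(n)}D(z).$$
If $r\ge1$, an entire function with these properties is zero, as one sees from its Fourier series.

The poles of $D$ are simple and lie on sets $m(z)\in L$ with $m\in M$ primitive. Such a set consists of the translates of the hyperplane $m=0$ by $2\pi\ii N+\mu N$. By lemma \ref{res} and induction, the residue of $D$ along $m$ is the value of $\Theta$ on the jump of $\sum\varepsilon_j1_{C_j}$ across this hyperplane. So if $\sum\varepsilon_j1_{C_j}$ vanishes almost everywhere, $D$ is entire, and $D=0$. Thus triangulating $C$ defines $\Theta_C$ unambiguously. We also obtain the part of (3) that concerns $z$.

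If $C$ contains a line, so do its facets. By induction $\Theta_C$ is entire, which proves (1).

The map $1_C\mapsto1_{C^\vee}$ is linear \cite{Ba}, and takes cones of dimension $<r$ to cones with lines. So both sides of (2) are linear in $1_C$ and vanish when $\dim C<r$. It therefore suffices to compare them on unimodular cones, where both equal $\prod F(x_a(z),w(n_a))$. The rest of (3) follows from (2).
\end{proof}

The following is the analogue of Brion's theorem \cite{Br}.

\begin{corollary}\label{brion}
Let $\Pi\subset N_\R$ be a rational polyhedron of dimension $r$ with at least one vertex, and let $C$ be its recession cone. The sum of $\Theta$ over the tangent cones at the vertices of $\Pi$ equals $\Theta_C$.
\end{corollary}

\begin{proof}
The duals of the tangent cones subdivide $C^\vee$.
\end{proof}

\section{The Degree of an Admissible Family}

For a strictly convex cone $C$ of full dimension in a lattice, let $E_C(\xi)=\int_Ce^{-\xi}$, with the measure normalized by the lattice. We recall three properties of this rational function \cite{Ba}. It has simple poles along the forms $\xi(n)$, for $n$ the primitive generators of the rays, with residues $E_{C/n}$. For a vector $\lambda$, Stokes' formula gives
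\begin{equation}\label{stokes}
\xi(\lambda)E_C(\xi)=\sum_{\text{facets }C'}m_{C'}(\lambda)E_{C'}(\xi),
\end{equation}
where $m_{C'}$ is the primitive inner normal. Finally, the sum of $E$ over the tangent cones at the vertices of a polytope of positive dimension is zero.

Consider a finite complex of lattice polytopes, and write $c\le d$ if $c$ is a face of $d$. Let $T_c$ be the tangent lattice of $c$, and let $\Bbbk$ be a field containing $\C$. By \emph{parameter spaces} we mean finite dimensional $\Bbbk$-vector spaces $V_c$ with linear maps
$$V_c\to T_c^*\otimes\Bbbk,\qquad V_c\to V_d\quad(c\le d).$$
The maps $V_c\to V_d$ must be compatible with composition. For $c\le d$, the composite $V_c\to T_d^*\otimes\Bbbk$ must be surjective and must lift $V_c\to T_c^*\otimes\Bbbk$.

Let $S_c\subset V_c$ be the annihilator of $T_c$. For $c\le d$, the function $E_{d/c}$ is a rational function on $S_c$. If $\dim d=\dim c+1$, it equals $1/\ell_{d/c}$ for a linear form $\ell_{d/c}$. Functions on $V_d$ are pulled back to $V_c$ without change of notation.

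\begin{defn}
A family $\Phi=(\Phi_c)$ of quotients of formal power series on the spaces $S_c$ is \emph{admissible} if there are power series $b_c\in\Bbbk[[V_c]]$ such that, for every $c$,
$$\Phi_c=\sum_{d\ge c}b_d\,E_{d/c}\quad\text{on }S_c.$$
We call $(b_c)$ a \emph{splitting} of $\Phi$. The \emph{degree} of $\Phi$ is
$$\deg\Phi=\sum_{\dim c=0}b_c(0).$$
\end{defn}

\begin{lemma}\label{adm}
Suppose each $\Phi_c$ has at most simple poles along the forms $\ell_{d/c}$, and no others. Suppose also that its polar part along each hyperplane is the sum of the $\Phi_d/\ell_{d/c}$ with $\ell_{d/c}$ vanishing on that hyperplane. Then $\Phi$ is admissible.
\end{lemma}

\begin{proof}
Suppose $b_d$ has been found for all $d>c$. The residue of $E_{d/c}$ along $\ell_{c'/c}$ is $E_{d/c'}$. Hence $\Phi_c-\sum_{d>c}b_dE_{d/c}$ has no residues, and is a power series on $S_c$. Let $b_c$ be any extension of it to $V_c$.
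\end{proof}

\begin{lemma}
The degree does not depend on the splitting.
\end{lemma}

\begin{proof}
Let $(b_c)$ be a splitting of the zero family, and let $d$ be a cell of largest dimension with $b_d\ne0$. Then $b_d$ vanishes on $S_d$. So $\dim d>0$, and $b_d=\sum_k\lambda_kh_k$ with $\lambda_k\in T_d$ and $h_k\in\Bbbk[[V_d]]$.

Replace $b_d$ by $0$, and add $\sum_km_{d'}(\lambda_k)h_k$ to $b_{d'}$ for every facet $d'$ of $d$. By \eqref{stokes}, the result is again a splitting of zero. The sum of the constant terms at the vertices is unchanged. This is clear if $\dim d>1$, and if $d$ is an edge it holds because the two inner normals are opposite. After finitely many steps all $b_c$ are zero.
\end{proof}

In particular, the degree is additive.

\begin{lemma}\label{cell}
Fix a cell $c$. Let $\Phi$ be an admissible family on the faces of $c$, all of them being given the parameter space $V_c$. Then $\sum_v\Phi_v$, taken over the vertices of $c$, is a power series. Pull $\Phi$ back by the maps $V_d\to V_c$ for $d\le c$, and extend it by zero to the other cells. The resulting family is admissible, and its degree is $(\sum_v\Phi_v)(0)$.
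\end{lemma}

\begin{proof}
A splitting pulls back to a splitting, and
$$\sum_v\Phi_v=\sum_db_d\sum_{v\in d}E_{d/v}=\sum_vb_v.\qedhere$$
\end{proof}

\section{Local Parameters}

We now define parameter spaces on $\check\cP$. For $\tau\in\cP$, let $V_\tau$ be the space of collections $(z_v,f_{i,\sigma})$, indexed by $v\in\tau\subset\sigma$ and $i\in I_\tau$. Here $z_v$ is a complex tangent vector at $v$, the $f_{i,\sigma}$ are complex numbers, and we require
\begin{equation}\label{V}
\begin{aligned}
z_{v'}&=z_v-\sum_if_{i,\sigma}\,(\delta_i(v')-\delta_i(v))\quad\text{in }\Lambda_\sigma\otimes\C,\\
f_{i,\sigma'}&=f_{i,\sigma}-\langle\check\delta_i(\sigma')-\check\delta_i(\sigma),z_v\rangle.
\end{aligned}
\end{equation}
These conditions are consistent by \eqref{mon}. Therefore, for any one pair $(v,\sigma)$, the vector $z_v$ and the numbers $f_{i,\sigma}$ are free coordinates on $V_\tau$. The integral points form a lattice $N_\tau$ of rank $n+|I_\tau|$.

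For $\tau\subset\eta$, define $V_\eta\to V_\tau$ as follows. Choose $v\in\tau$ and $\sigma\supset\eta$. Keep $z_v$, keep $f_{i,\sigma}$ for $i\in I_\tau\cap I_\eta$, and put $f_{i,\sigma}=0$ for $i\in I_\tau\setminus I_\eta$. By the remarks following (S3), this does not depend on $(v,\sigma)$ and is compatible with composition. Together with the maps $V_\tau\to(\Lambda/\Lambda_\tau)\otimes\C$ given by $z_v$, we obtain parameter spaces for the cells $\check\tau$.

The subspace $S_\tau$ is given by $z_v\in\Lambda_\tau\otimes\C$. On it, $f_i=f_{i,\sigma}$ is independent of $\sigma$, and
$$\tilde z=(z_v,0)+\sum_if_i\,(\delta_i(v),\be_i)$$
is independent of $v$. This identifies $S_\tau$ with $(\Lambda_\tau\oplus\Z^{I_\tau})\otimes\C$.

Let $C_\tau$ be the simplicial cone spanned by the $(\delta_i(v),\be_i)$. We call $\tau$ \emph{full} if $C_\tau$ spans $S_\tau$. Let $w_y=y\sum_i\be_i^*$; this form takes the value $y$ on every generator of $C_\tau$. Define
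\begin{equation}\label{L}
\cL_\tau=\frac{\Theta_{C_\tau}(\tilde z,w_y)}{\prod_{i\in I_\tau}F(f_i,y)}.
\end{equation}
Thus $\cL_v=1$ for a vertex, and $\cL_\tau=0$ unless $\tau$ is full. We denote this family by $\cL(B,y)$.

The same construction for $\check B$ gives parameter spaces $W_\omega$ for the cells $\omega$ of $\cP$. A point of $W_\omega$ consists of covectors $w_\sigma$ and numbers $\check f_{i,v}$, for $i\in I_\omega$, subject to the mirror image of \eqref{V}. In particular,
\begin{equation}\label{W}
\check f_{i,v'}=\check f_{i,v}-\langle w_\sigma,\delta_i(v')-\delta_i(v)\rangle.
\end{equation}

\section{Duality}

\begin{theorem}\label{dual}
The family $\cL(B,y)$ is admissible, and
$$\deg\cL(B,y)=\deg\cL(\check B,-y).$$
\end{theorem}

\begin{proof}
Consider the subcomplex of $\cP\times\check\cP$ formed by the cells $\omega\times\check\tau$ with $\omega\subset\tau$. Give these cells the parameter spaces $W_\omega\times V_\tau$. On the annihilator of the tangent lattice of $\omega\times\check\tau$, the following are independent of $v\in\omega$ and $\sigma\supset\tau$:
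\begin{itemize}
\item the class $z$ of $z_v$ in $(\Lambda_\tau/\Lambda_\omega)\otimes\C$;
\item the linear form $w$ induced by $w_\sigma$ on this space;
\item the numbers $f_i=f_{i,\sigma}$ and $\check f_i=\check f_{i,v}$.
\end{itemize}
Put
$$u_y(f,\check f)=\frac{F(f,y-\check f)}{F(f,y)}=\frac{\theta(y)\,\theta(y+f-\check f)}{\theta(y+f)\,\theta(y-\check f)}.$$
This function is holomorphic at the origin and satisfies
\begin{equation}\label{u}
u_y(f,0)=u_y(0,\check f)=1,\qquad u_y(f,\check f)=u_{-y}(\check f,f).
\end{equation}
Define
$$\Phi_{\omega,\tau}=\Theta_{\tau/\omega}(z,w)\prod_{i\in I_\omega\cap I_\tau}u_y(f_i,\check f_i).$$
By \eqref{u} and theorem \ref{theta}(2), the family $\Phi$ is unchanged when $(B,y)$ is replaced by $(\check B,-y)$. It therefore suffices to prove that $\Phi$ and $\cL(B,y)$ are admissible and have the same degree.

The poles of $\Phi_{\omega,\tau}$ in $z$ correspond to the facets $\tau'$ of $\tau$ that contain $\omega$. The residue is $\Theta_{\tau'/\omega}$ times the product of the $u_y$ over $I_\omega\cap I_\tau$. This is the pullback of $\Phi_{\omega,\tau'}$. Indeed, $I_\omega\cap I_\tau\subset I_\omega\cap I_{\tau'}$, and for the additional indices $f_i$ pulls back to $0$, so that $u_y$ pulls back to $1$. The poles in $w$ are treated symmetrically. By lemma \ref{adm}, $\Phi$ has a splitting $(b_{\omega,\tau})$.

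Now fix $\tau$, and let $\Bbbk$ be the fraction field of $\C[[S_\tau]]$. We regard $(\Phi_{\omega,\tau})_{\omega\subset\tau}$ as a family over $\Bbbk$ on the faces of $\tau$, with parameter spaces $W_\omega\otimes\Bbbk$, and compute its degree in two ways.

The function $E$ of a product of cones is the product of the functions $E$. Hence the series $\sum_{\omega\subset\tau'\subset\tau}b_{\omega,\tau'}E_{\check\tau'/\check\tau}$ form a splitting of this family. Its degree is therefore
\begin{equation}\label{first}
\sum_{\tau'\subset\tau}\bar b_{\tau'}\,E_{\check\tau'/\check\tau},\qquad\text{where}\quad\bar b_{\tau'}=\sum_{v\in\tau'}b_{v,\tau'}\big|_{\{0\}\times V_{\tau'}}.
\end{equation}

On the other hand, by \eqref{u} the family is the pullback of
$$\Phi'_\omega=\Theta_{\tau/\omega}(z,w)\prod_{i\in I_\tau}u_y(f_i,\check f_{i,v})\qquad(v\in\omega),$$
defined with the single parameter space $W_\tau\otimes\Bbbk$. The family $\Phi'$ is admissible by theorem \ref{theta}(3) and lemma \ref{adm}. According to lemma \ref{cell}, the degree in question is the value of $\sum_v\Phi'_v$ at the origin of $W_\tau$.

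By \eqref{W}, there is a linear form $\tilde w$ on $\Lambda_\tau\oplus\Z^{I_\tau}$ which equals $w$ on $\Lambda_\tau$ and takes the value $y-\check f_{i,v}$ on each $(\delta_i(v),\be_i)$. Consider the polyhedron $\tau+C_\tau$. Its vertices are those of $\tau$. By (S2), its tangent cone at $v$ is the direct sum of $\tau/v$ and the rays $(\delta_i(v),\be_i)$, $i\in I_\tau$. Corollary \ref{brion} gives
$$\sum_{v\in\tau}\Theta_{\tau/v}(z_v,w)\prod_iF(f_i,y-\check f_{i,v})=\Theta_{C_\tau}(\tilde z,\tilde w).$$
Divide by $\prod F(f_i,y)$ and pass to the origin of $W_\tau$, where $\tilde w=w_y$. We find that the degree is $\cL_\tau$.

Comparison with \eqref{first} shows that $(\bar b_\tau)$ is a splitting of $\cL(B,y)$. Thus
$$\deg\cL(B,y)=\sum_\sigma\bar b_\sigma(0)=\sum_{v\in\sigma}b_{v,\sigma}(0)=\deg\Phi.\qedhere$$
\end{proof}

\section{Elliptic Genus}

Let $X$ be a smooth proper Deligne--Mumford stack of dimension $n$ with abelian stabilizers. Let $X^{(2)}$ be the stack of triples $(x,g,h)$, where $g$ and $h$ are automorphisms of the point $x$. On $X^{(2)}$, a vector bundle $V$ from $X$ splits into eigenbundles. Thus to each Chern root $x_j$ belong eigenvalues $e^{2\pi\ii\alpha_j}$ and $e^{2\pi\ii\beta_j}$ of $g$ and $h$, with $\alpha_j,\beta_j\in\Q/\Z$. Put
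$$\cE(V)=\prod_{(\alpha_j,\beta_j)=0}x_jF(x_j,y)\prod_{(\alpha_j,\beta_j)\ne0}F_{\alpha_j,\beta_j}(x_j,y).$$
This class is multiplicative in $V$ and equals $1$ on trivial bundles. The \emph{orbifold elliptic genus} is
$$\Ell(X,y)=\theta(y)^n\int_{X^{(2)}}\cE(TX).$$
This is the definition of \cite{BL2,DLM}, with $y=-2\pi\ii z$ and $\mu=2\pi\ii\tau$ in the notation of \cite{BL2}. For a manifold it reduces to $\int_X\prod x_j\theta(x_j+y)/\theta(x_j)$.

We have $F_{\alpha,\beta}(x,-y)=-F_{-\alpha,-\beta}(-x,y)$. Changing the signs of all Chern roots and inverting $g$ and $h$, we see that the integral is multiplied by $(-1)^n$ when $y$ changes sign. Since $\theta$ is odd,
\begin{equation}\label{even}
\Ell(X,-y)=\Ell(X,y).
\end{equation}

\section{A Semistable Model}

Let $\cX$ be a degeneration of type $(B,\cP)$. Extracting a $k$-th root of $t$ replaces $\tau$ by $k\tau$ in (D2). It changes neither the general fibre nor the family $\cL$. So we may assume that every cell $\tau$ has a lattice point $a_\tau$ in its relative interior.

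At the generic point of $X_\tau$, the pair formed by $\cX$ and its central fibre is toroidal, and its cone is the cone over $\tau$. Hence $a_\tau$ determines a divisorial valuation $\nu_\tau$. In every chart (D2) at a point of $X_\tau$, this is the toric valuation of the vector $(a_\tau,\be_0)$.

We extract these valuations one at a time, in order of decreasing $\dim\tau$. That is, we replace the current model by the relative $\operatorname{Proj}$ of the algebra of ideals $\bigoplus_k\{\nu_\tau\ge k\}$. This is a global operation, and in each chart it is the star subdivision at $(a_\tau,\be_0)$.

Consider a chart at a point of the open orbit of $X_\eta$. By (S2), a face of $K$ meeting $\eta\times\be_0$ in $\omega\times\be_0$ can contain $(\delta_i(v),\be_i)$ only if $\delta_i(v)$ is attained on $\omega$. It follows that the final fan consists of the faces of the simplicial cones
\begin{equation}\label{cones}
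\operatorname{cone}\bigl\{(a_\omega,\be_0)\mid\omega\in Q\bigr\}+\operatorname{cone}\bigl\{(\delta_i(v),\be_i)\mid v\in\min Q,\ i\in J\bigr\},
\end{equation}
where $Q$ runs over the non-empty chains of faces of $\eta$. We call the first group of generators vertical and the second horizontal.

The generic fibre has not been changed, and the new model has quotient singularities. Let $\cY$ be its canonical stack \cite{Vi}. It is regular, and in its charts $t$ is the product of the vertical coordinates. So its central fibre is a reduced normal crossing divisor with smooth components $Y_\tau$, one for each cell. Let $\partial Y_\tau$ be the intersection of $Y_\tau$ with the other components.

We now describe $Y_\tau$ globally. Define the following vectors in $N_\tau$.
\begin{itemize}
\item For $\omega\ne\tau$ contained in or containing $\tau$, the vertical vector $n_\omega$ has $z_v=a_\omega-a_\tau$ and $f_{i,\sigma}=0$, where $v\in\omega\cap\tau$ and $\sigma\supset\omega\cup\tau$.
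\item The horizontal vectors are the generators $(\delta_i(v),\be_i)$ of $C_\tau\subset S_\tau$.
\end{itemize}
A chain $Q$ of cells containing $\tau$ gives a marked cone $\gamma(Q)$. It is generated by the $n_\omega$ with $\omega\in Q\setminus\{\tau\}$, and the $(\delta_i(v),\be_i)$ with $v\in\min Q$, $i\in I_\tau$.

For $\eta\supset\tau$, let $\Gamma_\eta\subset N_\tau\otimes\R$ be the cone on which $z_v$ lies in the tangent cone of $\eta$ along $\tau$, and $f_{i,\sigma}\ge0$ for $\sigma\supset\eta$. The cones $\gamma(Q)$ with $\max Q\subset\eta$ triangulate $\Gamma_\eta$. For $\eta=\tau$, this is the star of $(a_\tau,\be_0)$ in the subdivision \eqref{cones} with $J=I_\tau$. In general we take its join with cones which lift the barycentric subdivision of $\eta/\tau$. Let $\T_\tau$ be the smooth toric stack defined by all the cones $\gamma(Q)$, with these generators.

Let $P_i$ be the Laurent polynomial defining $Z_i^\tau$. Denote the characters of the torus of $X_v$ by $\chi^m$. On the affine chart of $X_\tau$ belonging to $\sigma$, the divisor $Z_i^\tau$ has the equation $P_i\chi^{-\check\delta_i(\sigma)}$. By \eqref{V}, the cones $\Gamma_\sigma/\Lambda_\tau$ therefore define the total space $\Tot_\tau$ of the bundle $\bigoplus_i\cO(Z_i^\tau)$ on $X_\tau$, with the characters $f_{i,\sigma}$ as fibre coordinates. We obtain a proper toric morphism
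$$\pi:\T_\tau\longrightarrow\Tot_\tau.$$
Let $s\subset\Tot_\tau$ be the graph of the section $(P_i)$.

\begin{theorem}\label{comp}
There is an isomorphism $Y_\tau\cong\pi^{-1}(s)$, under which $\partial Y_\tau$ is cut out by the vertical toric divisors of $\T_\tau$.
\end{theorem}

\begin{proof}
Both stacks map to $X_\tau$, and we first compare them locally. Let $x\in X_\tau$ lie in the open orbit of $X_\eta$, and take the chart (D2) at $x$, with its set $J\subset I_\eta$. Fix $v\in\tau$ and $\sigma\supset\eta$. Let
$$N'=\Lambda_\eta\oplus\Z^{J\cap I_\tau}\subset N_\tau$$
be the sublattice on which $z_v\in\Lambda_\eta$ and $f_{i,\sigma}=0$ for $i\notin J$. The cones of $\T_\tau$ that lie in $N'_\R$ define a toric stack $\T'$ with a morphism
$$\T'\longrightarrow U_{\eta/\tau}\times\A^{J\cap I_\tau}.$$

The divisors $Z_i^\tau$ with $i\notin J$ do not pass through $x$. So near $x$, the stack $\pi^{-1}(s)$ is a base change of this morphism. The same is true of $Y_\tau$. Indeed, for $i\in J\setminus I_\tau$ the point $\delta_i(v)$ is the same for all $v\in\tau$. By \eqref{cones}, the star of $(a_\tau,\be_0)$ is then the product of the fan of $\T'$ with one ray for each such $i$. The corresponding factors $\A^1$ are common to $Y_\tau$ and $X_\tau$.

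To glue these descriptions, we construct a homomorphism $m\mapsto\psi_m$ from $N_\tau^*$ to the group of non-zero rational functions on $Y_\tau$. It will have the following property: near each $x$, the function $\psi_m$ is the monomial of $\T'$ with exponent $m|_{N'}$, multiplied by a unit on $X_\tau$.

First let $m\in\Lambda^*$, regarded as a function of $z_v$. In the chart at $x$, let $\tilde m$ be the exponent which equals $m$ on $\Lambda_\eta$ and vanishes on $(v,\be_0)$ and on all $(\delta_i(v),\be_i)$. Let $\zeta$ be the corresponding monomial, a rational function on the chart. Its restriction to $X_v$ has the same divisor as $\chi^m$ near $x$. So $\chi^m=\epsilon\,\zeta|_{X_v}$ with $\epsilon$ a unit on $X_v$. Put
$$\psi_m=\epsilon|_{X_\tau}\cdot\bigl(\zeta\,t^{-m(a_\tau-v)}\bigr)\big|_{Y_\tau}.$$
This does not depend on the chart. Near the generic point of $X_\tau$, the divisor of $\zeta$ is $\sum_{v'\in\tau}m(v'-v)X_{v'}$. Hence the functions $\zeta$ of two charts differ there by a unit, and this unit is compensated by the two functions $\epsilon$. Thus $\psi_m$ is globally defined and has the required property. For $m\in\Lambda_\tau^\perp$ it is the pullback of $\chi^m$.

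Next, to $m=f_{i,\sigma}$ we assign $P_i\chi^{-\check\delta_i(\sigma)}$. This is consistent with \eqref{V}. For $\sigma\supset\eta$ it has the required property by (D2), and these elements together with $\Lambda^*$ generate $N_\tau^*$.

The functions $\psi_m$ define a rational map $Y_\tau\dashrightarrow\pi^{-1}(s)$ over $X_\tau$. Near each $x$ it identifies the two base changes of $\T'$, up to the action of a function on $X_\tau$ with values in the torus of $\T'$. So it is an isomorphism, and it matches the vertical divisors.
\end{proof}

\section{The Main Formula}

\begin{theorem}\label{formula}
If $X$ is the general fibre of a degeneration of type $(B,\cP)$, then
$$\Ell(X,y)=\theta(y)^n\deg\cL(B,y).$$
\end{theorem}

\begin{proof}
We specialize the integral defining $\Ell(X,y)$ to the central fibre of $\cY$, localize on each component, and add up the results.

\smallskip
\emph{Specialization.} The relative logarithmic tangent bundle of $\cY$ restricts to $TX$ on the general fibre and to $TY_\tau(-\log\partial Y_\tau)$ on $Y_\tau$. A component of $\cY^{(2)}$ meets the generic fibre exactly when, in the charts, $g$ and $h$ fix all vertical coordinates. On such a component $t$ is still a product of distinct coordinates. The union of these components is thus flat and proper over $\C[[t]]$, with reduced central fibre $\bigcup_\tau Y_\tau^\circ$. Here $Y_\tau^\circ$ is the union of the components of $Y_\tau^{(2)}$ that do not lie over $\partial Y_\tau$. Intersection numbers are preserved by specialization, so
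\begin{equation}\label{spec}
\Ell(X,y)=\theta(y)^n\sum_\tau\lambda_\tau,\qquad\lambda_\tau=\int_{Y_\tau^\circ}\cE\bigl(TY_\tau(-\log\partial Y_\tau)\bigr).
\end{equation}

\emph{Localization.} By theorem \ref{comp}, $Y_\tau$ is the zero locus of a section of the pullback of $\bigoplus\cO(Z_i^\tau)$ to $\T_\tau$. The section is transverse to zero, since $Y_\tau$ is smooth of the expected dimension. Let $D_r$ be the horizontal toric divisors of $\T_\tau$. Up to trivial summands,
$$TY_\tau(-\log\partial Y_\tau)=\sum_r\cO(D_r)-\sum_i\cO(Z_i^\tau)$$
in $K$-theory.

Let $\T_\tau^\circ$ be the union of the components of $\T_\tau^{(2)}$ that do not lie over a vertical divisor. The bundles $\cO(Z_i^\tau)$ come from a scheme, so stabilizers act trivially on them. Hence the same section cuts out $Y_\tau^\circ$ transversally in $\T_\tau^\circ$. The graph $s$ can be deformed to the zero section, and $\pi$ is proper. So the compactly supported class of $Y_\tau^\circ$ is the pullback of the Thom class of $\Tot_\tau$.

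All these classes are equivariant for the torus with Lie algebra $V_\tau$, and we apply the localization formula \cite{AB}. The fixed points of $\T_\tau^\circ$ correspond to the maximal cones $\gamma$, together with $g,h\in G'$. At such a point, with $\gamma\subset\Gamma_\sigma$, the tangent weights of $\T_\tau$ are the $x_a$ and the weight of $\cO(Z_i^\tau)$ is $f_{i,\sigma}$. The Thom class restricts to $\prod f_{i,\sigma}$. So the total contribution of $\gamma$ is $\Psi_\gamma(\cdot,w_y)/\prod F(f_{i,\sigma},y)$, where $w_y$ now stands for any form with value $y$ on the horizontal generators.

For $\eta\supset\tau$, define on the span of $\Gamma_\eta$ the function
\begin{equation}\label{Ltau}
\cL^\tau_\eta=\sum_\gamma\frac{\Psi_\gamma(\cdot,w_y)}{\prod_{i\in I_\tau}F(f_{i,\sigma},y)}\qquad(\sigma\supset\eta),
\end{equation}
where $\gamma$ runs over the maximal cones of the triangulation of $\Gamma_\eta$. We have shown that $\lambda_\tau=(\sum_{\sigma\supset\tau}\cL^\tau_\sigma)(0)$.

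By lemma \ref{res}, the residues in \eqref{Ltau} along interior walls cancel in pairs. The cone $\Gamma_\eta$ has two kinds of facets. Along a facet $f_{i,\sigma}=0$, the pole is cancelled by the denominator. The other facets are the $\Gamma_{\eta'}$, for the facets $\eta'$ of $\eta$ containing $\tau$, and there the residue is $\cL^\tau_{\eta'}$. By lemma \ref{adm}, $\cL^\tau$ is an admissible family on the faces of $\check\tau$, with the single parameter space $V_\tau$. By lemma \ref{cell}, it gives an admissible family on $\check\cP$ of degree $\lambda_\tau$. In view of \eqref{spec}, it remains to prove that
\begin{equation}\label{sum}
\sum_{\tau\subset\eta}\cL^\tau_\eta=\cL_\eta\quad\text{on }S_\eta.
\end{equation}

\emph{Summation.} Consider a term $\gamma=\gamma(Q)$ of \eqref{Ltau}, and put $\omega=\min Q$. The cone has at most $\dim\eta-\dim\omega$ vertical generators and at most $\dim\omega+|I_\tau|$ horizontal ones. It is maximal exactly when both bounds are attained. Thus $Q$ is a saturated chain from $\omega$ to $\eta$, and the directions of the polytopes $\Delta_i$ of $\omega$, for $i\in I_\omega\cap I_\tau$, span $\Lambda_\omega\otimes\Q$. By (S3), the last condition says that $\omega$ is full and $I_\omega\subset I_\tau$.

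For $i\in I_\tau\setminus I_\omega$, the cone has a single generator with index $i$. It splits off from the lattice and contributes the factor $F(f_{i,\sigma},y)$, which cancels against the denominator. For $v\in\omega$, write
$$z_v=z'_v+\sum_{\omega'\in Q}\xi_{\omega'}\,a_{\omega'},\qquad z'_v\in\Lambda_\omega\otimes\C,\qquad\sum_{\omega'\in Q}\xi_{\omega'}=0.$$
Let $k_Q$ be the index in $\Lambda_\eta/\Lambda_\omega$ of the lattice spanned by the differences of the $a_{\omega'}$. Our term is then
\begin{equation}\label{term}
\cL_\omega\bigl(z'_v,(f_{i,\sigma})_{i\in I_\omega}\bigr)\cdot\frac1{k_Q}\prod_{\omega'\in Q\setminus\{\tau\}}\frac1{\xi_{\omega'}}.
\end{equation}

Now pull this back to $S_\eta$. For $i\in I_\omega\setminus I_\eta$ the variable $f_{i,\sigma}$ becomes $0$, and so does the factor $1/F(f_{i,\sigma},y)$ of $\cL_\omega$. None of the polar forms of $\Theta_{C_\omega}$ becomes identically zero. Indeed, each of them is non-zero on $\Lambda_\omega$, because every $\Delta_i$ of $\omega$ has at least two vertices. Hence the term vanishes on $S_\eta$ unless $I_\omega\subset I_\eta$.

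If $I_\omega\subset I_\eta$, then $I_\omega\subset I_\tau$ for every $\tau\in Q$. So the chain $Q$ occurs on the left of \eqref{sum} once for each $\tau\in Q$, and the first factor of \eqref{term} is the same each time. If $Q$ has more than one element, these terms cancel, because
$$\sum_{\tau\in Q}\ \prod_{\omega'\in Q\setminus\{\tau\}}\frac1{\xi_{\omega'}}=\frac{\sum_{\omega'}\xi_{\omega'}}{\prod_{\omega'}\xi_{\omega'}}=0.$$
Only the chain $Q=\{\eta\}$ is left. It contributes $\cL_\eta$ if $\eta$ is full. Otherwise it does not occur, and $\cL_\eta=0$. This proves \eqref{sum}.
\end{proof}

\begin{theorem}\label{main}
For every Gross--Siebert mirror pair $X$, $\check X$ of dimension $n$,
$$\Ell(\check X,y)=(-1)^n\Ell(X,y).$$
\end{theorem}

\begin{proof}
By \eqref{even} and theorems \ref{formula} and \ref{dual},
\begin{align*}
\Ell(\check X,y)=\Ell(\check X,-y)&=\theta(-y)^n\deg\cL(\check B,-y)\\
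&=(-1)^n\theta(y)^n\deg\cL(B,y)=(-1)^n\Ell(X,y).\qedhere
\end{align*}
\end{proof}

\section{Special Cases}

We begin with the genera of finite level considered in \cite{GO}. They are defined by the series $xf(x)$, where $f$ is a generalized Jacobi function. After rescaling, $f$ has simple poles on $L$, has residue $1$ at $0$, and transforms under $L$ by a non-trivial character of finite order. Such a function is $e^{cx}F(x,y)$ for a constant $c$ and a torsion point $y$ of $\C/L$. When $c_1$ is torsion, as it is for a Calabi--Yau manifold, the exponential factor has no effect. The genus is then $\theta(y)^{-n}\Ell(X,y)$.

\begin{corollary}
Let $X$, $\check X$ be a Gross--Siebert mirror pair of smooth varieties, and let $\varphi$ be an elliptic genus of any level $\ge2$. Then $\varphi(\check X)=(-1)^n\varphi(X)$.
\end{corollary}

Suppose next that all the cones $C_\tau$ are unimodular, so that $X$ is smooth. Then every group $G'$ in section 7 is trivial. The proof of theorem \ref{formula} now uses nothing about $F(x,y)$ except that $xF(x,y)$ is a power series with constant term $1$. This gives the following.

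\begin{theorem}
Suppose all $C_\tau$ are unimodular. Let $\varphi$ be the genus of a power series $xf(x)$ with constant term $1$. For a full cell $\tau$, let $x_a$ be the coordinates dual to the generators of $C_\tau$, and put
$$\cL^\varphi_\tau=\prod_af(x_a)\Big/\prod_{i\in I_\tau}f(f_i).$$
Put $\cL^\varphi_\tau=0$ for the other cells. Then $\cL^\varphi$ is admissible and $\varphi(X)=\deg\cL^\varphi$. In particular, all Chern numbers of $X$ are computed by $(B,\cP)$.
\end{theorem}

Finally, we evaluate the formula for $n=2$. The full cells are the vertices and the edges $e$ with $\kappa_{ee}=1$. We take $b_v=1$, and $b_e=0$ for the other edges. For a full edge we have $f=x_1+x_2$, and a classical identity for the Weierstrass functions of $L$ gives
$$\cL_e=\frac{F(x_1,y)F(x_2,y)}{F(f,y)}=\zeta(x_1)+\zeta(x_2)+\zeta(y)-\zeta(y+f).$$
So $b_e=\cL_e-1/x_1-1/x_2$ on $S_e$. This series is divisible by $f$, and $b_e/f$ has constant term $\wp(y)$.

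Let $\sigma$ and $\sigma'$ be the two cells containing $e$. We extend $b_e$ to $V_e$ as a multiple of $f_{\sigma'}$. It then pulls back to zero on $V_{\sigma'}$. On $V_\sigma$ we have $f_{\sigma'}=-\ell_{\check e/\check\sigma}$ by \eqref{V}. Since $\cL_\sigma=0$ and $\sum_{v\in\sigma}E_{\check v/\check\sigma}=0$, the edge contributes $\wp(y)$ to $b_\sigma(0)$. If there are $\nu$ full edges, that is, $\nu$ singular points of $B$, we obtain
$$\Ell(X,y)=\nu\,\theta(y)^2\wp(y).$$
For $\nu=24$ this is the well-known elliptic genus of a K3 surface.

\end{document}
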